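\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\Box$\par\medskip}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\T{{\mathbb T}}

\begin{document}
\noindent
{\Large\bf Ergodicity and non-ergodicity of positive-rate dynamics with a stationary Bernoulli measure on finitely generated groups}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small{\bf Abstract.}
We prove that a finitely generated group has subexponential growth if and only if every probabilistic cellular automaton on it with strictly positive transition probabilities and a stationary Bernoulli measure is ergodic. Thus the growth condition in a recent theorem of Marcovici and Taati is sharp, and amenability cannot replace it. The non-ergodic automata amplify exponentially weak signals, and we control them by subharmonicity and Gaussian concentration. In continuous time, we construct on every non-supramenable group a translation invariant Glauber dynamics at infinite temperature, with finite range and positive rates, that has a continuum of mutually singular stationary measures which are not Gibbs. These persist under all small perturbations of the rates. Among finitely generated elementary amenable or linear groups, such a dynamics exists exactly on those that are not virtually nilpotent.}

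\section{Introduction}\label{s1}
Let $G$ be a finitely generated group, $N\subset G$ a finite set and $\Sigma$ a finite set of spins. We study Markov chains on $\Sigma^G$ with transition kernel
\begin{equation}\label{pca}
P(\sigma,\cdot)=\bigotimes_{x\in G}P_0\big((\sigma_{xk})_{k\in N},\cdot\big),
\end{equation}
called probabilistic cellular automata (PCA), and interacting particle systems (IPS) with generator
\begin{equation}\label{ips}
Lf(\sigma)=\sum_{x\in G}\sum_{s\in\Sigma}c_x(\sigma,s)\big(f(\sigma^{x,s})-f(\sigma)\big),\qquad c_x(\sigma,s)=c\big((\sigma_{xk})_{k\in N},s\big).
\end{equation}
Here $\sigma^{x,s}$ is $\sigma$ with the spin at $x$ replaced by $s$. Both dynamics have finite range and commute with left translations. They are called {\it positive} if $P_0>0$, respectively $c>0$, and {\it ergodic} if the law at time $t$ has a weak limit that is the same for all initial laws. Suppose that a positive system has a stationary Bernoulli measure. On which groups does it follow that the system is ergodic?

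This is the infinite temperature case of an old problem: does a positive system with a stationary Gibbs measure converge to the set of Gibbs measures, and are at least all of its stationary measures Gibbs? See \cite[Chapter IV]{Li} and \cite[Question 1]{MT}, where the lattice is $\Z^d$. For reversible systems and translation invariant laws the answer is affirmative by the free energy method of \cite{Ho}. That method rests on the smallness of boundaries compared with volumes, that is, on amenability. Without invariance of the law, Holley and Stroock \cite{HS} showed that every stationary measure of a stochastic Ising model on $\Z$ or $\Z^2$ is Gibbs. Their argument was extended beyond stationary measures, again for $d\le2$, in \cite{JK}. In any dimension, a uniform logarithmic Sobolev inequality implies ergodicity of Glauber dynamics \cite{SZ}.

Without detailed balance, ergodicity was proved in \cite[Theorem 4.1]{MST} and \cite{Ta} for reversible cellular automata with additive noise. The most general result is due to Marcovici and Taati \cite[Theorems 1 and 2]{MT}: on $\Z^d$, every positive PCA or IPS with a stationary Bernoulli measure is exponentially ergodic. They point out that, at least for PCA, $\Z^d$ may be replaced by a graph of subexponential growth. Growth enters because an exponential loss of relative entropy has to beat the volume of the region that can influence a site up to time $t$.

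Some restriction on the graph is clearly needed. On the rooted ternary tree, let every vertex adopt the majority of its children, with a small error probability, as in von Neumann's restoring organ \cite{vN}. This chain preserves the uniform measure and is not ergodic. However, it uses that each vertex reads three others and is read by only one, which is impossible in \eqref{pca}. Noisy reversible circuits of exponential size \cite{ABIN} and algorithmic cooling \cite{SV} also rely on a wiring that is directed towards one output. To our knowledge, it was not known whether the growth condition is necessary for translation invariant systems, or whether amenability suffices.

Our main Theorem \ref{main} answers this. In discrete time, {\it every} group of exponential growth carries a positive PCA which preserves the uniform measure and is not ergodic. So the conclusion of \cite[Theorem 1]{MT} characterizes subexponential growth. In continuous time we obtain a stronger failure under a stronger hypothesis, namely that $G$ is not supramenable. This covers all non-amenable groups and all solvable groups of exponential growth, such as the lamplighter group. On each of them there is a positive IPS which is {\it reversible} for the uniform measure and has a continuum of further stationary measures. Hence the Holley--Stroock theorem fails on these groups for a translation invariant finite range model, although the Gibbs measure is unique and a uniform logarithmic Sobolev inequality holds. We do not settle the problem for general Gibbs measures on $\Z^d$, $d\ge3$. Remark \ref{limits} lists what remains undecided.

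After fixing notation in Section \ref{s2}, we construct the PCA in Section \ref{s3}. Its linear response to a bias in the initial law decays in $\ell^2$ but grows exponentially in $\ell^\infty$. We prove the growth by two subharmonicity arguments in the spirit of Herman \cite{Her}. The projection method of Nakajima and Zwanzig \cite{Zw} then gives a closed equation for the mean response, and Gaussian concentration shows that its memory is short. This lets us pass from linear to nonlinear instability along the lines of \cite[Section 5.1]{Hen}. Section \ref{s4} is independent of Section \ref{s3}. It contains the reversible example, which is analysed through a hierarchy of moment inequalities, and a proof of ergodicity under subexponential growth that follows \cite{MT}. The results are combined in Section \ref{s5}.

\section{Notations}\label{s2}
The identity of $G$ is $e$, and $B_r$ is the ball of radius $r$ about $e$ for a finite symmetric generating set. By submultiplicativity,
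$$
h:=\lim_{r\to\infty}\frac1r\log|B_r|=\inf_{r\ge1}\frac1r\log|B_r|.
$$
The group has exponential growth if $h>0$, and subexponential growth otherwise. It is {\it supramenable} \cite{Ro} if every non-empty subset has measure one for some invariant finitely additive measure on $G$ with values in $[0,\infty]$. We use this notion only through \cite[Theorem 1.1]{KMR}: $G$ fails to be supramenable if and only if there is an injective Lipschitz map from the free group of rank two into $G$. Non-amenable groups and groups containing a free subsemigroup of rank two are not supramenable.

A Bernoulli measure is a product $\lambda=\pi^{\otimes G}$. If it is stationary for a positive system, then $\pi>0$. The marginal of $\nu$ on a finite set $\Lambda$ is $\nu_\Lambda$, and $H_\Lambda(\nu)$ is the relative entropy of $\nu_\Lambda$ with respect to $\lambda_\Lambda$. The law at time $t$ is $\nu_t$. A system is {\it exponentially ergodic} if there are constants $a>0$ and $C_\Lambda$ with $\|(\nu_t)_\Lambda-\lambda_\Lambda\|_{TV}\le C_\Lambda e^{-at}$ for all $\Lambda$, $t$ and $\nu_0$.

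A positive IPS is a {\it Glauber dynamics at infinite temperature} if
$$
c_x(\sigma,s)=c_x(\sigma^{x,s},\sigma_x)\quad\text{for all }x,\sigma,s.
$$
The uniform Bernoulli measure, which is the only Gibbs measure of the zero potential, is then its only reversible measure.

For vectors, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the $\ell^2$- and $\ell^\infty$-norms. For matrices they are the corresponding operator norms. For a random field $X=(X(i))_{i\in I}$ we set
$$
[X]_p:=\sup_{i\in I}\big(\E|X(i)|^p\big)^{1/p}.
$$
The standard Gaussian measure on $\R$ is $\gamma$.

\section{Non-ergodic automata via linear response and Gaussian concentration}\label{s3}
In this section $G$ has exponential growth. Let $S:=B_k$, where $k$ will be large, and put $m:=|S|$ and $I:=G\times S$. For a real $S\times S$ matrix $A$ define
$$
(\widehat Au)(x,s):=\sum_{s'\in S}A_{ss'}\,u(xs',s'),\qquad u\in\R^I.
$$
As $(x,s')\mapsto(xs',s')$ is a bijection of $I$, we have $\|\widehat A\|_2=\|A\|_2$. For $i=(x,s)$ and $n\ge1$ let
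$$
I_n(i):=\{(xs_1\cdots s_n,s_n):s_1,\dots,s_n\in S\},\qquad\text{so that }|I_n(i)|\le m^n.
$$
We use the odd function $g(y):=ye^{-y^2/2}$. It satisfies $|g|\le e^{-1/2}$ and has bounded derivatives. If $\xi,\xi'$ are jointly Gaussian and standard, with correlation $r$, then a Gaussian integral gives
\begin{equation}\label{Gamma}
c_*:=\E[\xi g(\xi)]=2^{-3/2},\qquad \Gamma(r):=\E[g(\xi)g(\xi')]=\frac{r}{(4-r^2)^{3/2}}.
\end{equation}

Let $\|A\|_2\le1$ and $0<\rho\le1$. Write $V:=\widehat A$, and let $H$ act on each block $\{x\}\times S$ by $(1-AA^T)^{1/2}$. We take $\Sigma:=\{-1,1\}^S$, so that $\Sigma^G=\{-1,1\}^I$. One step $\sigma\to\sigma'$ of the automaton has three parts.
\begin{itemize}
\item[(1)] Draw $Y(i)$, $i\in I$, independently with laws $(1+\rho\,\sigma(i)g(y))\,\gamma(dy)$.
\item[(2)] Put $Z:=VY+H\eta$, where $\eta$ is an independent sample of $\gamma^{\otimes I}$.
\item[(3)] Given $Z$, draw $\sigma'(i)\in\{-1,1\}$ independently with means $g(Z(i))$.
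\end{itemize}

\begin{lem}\label{ispca}
This defines a positive PCA on $\Sigma^G$ for which the uniform measure $\lambda$ is stationary.
\end{lem}
\begin{proof}
The new spin at $x$ uses only $\eta(x,\cdot)$ and the variables $Y(xs',s')$, $s'\in S$. These families are disjoint for different $x$, so the kernel has the form \eqref{pca} with $N=S$. It is positive because $|g|<1$. If $\sigma$ has law $\lambda$, then $Y$ has law $\gamma^{\otimes I}$. So does $Z$, since $VV^T+H^2=1$. As $g$ is odd, $\sigma'$ has law $\lambda$.
\end{proof}

For $u\in\R^I$, we start from $Z_0=\xi_*+u$, where $\xi_*$ has law $\gamma^{\otimes I}$, and draw $\sigma_0$ by (3). This produces a sequence $Z_0,\sigma_0,Y_0,Z_1,\sigma_1,\dots$, in which $(\sigma_t)$ is the PCA and
\begin{equation}\label{meanZ}
\E Z_{t+1}=\rho\,c_*V\,\E\sigma_t.
\end{equation}
We will find $u$ and $i$ such that $\E Z_t(i)$ does not tend to zero. The advantage of $(Z_t)$ is that it is a smooth function of Gaussian noise.

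\begin{lem}\label{smooth}
There are an absolute constant $C_0\ge1$ and a smooth function $\varphi=\varphi(z,\xi)$ with
\begin{equation}\label{phibounds}
|\varphi_z|,\ |\varphi_{zz}|,\ |\varphi_{z\xi}|\le C_0\rho,\qquad|\varphi_\xi|\le C_0,
\end{equation}
such that $(Z_t)$ can be realized by
\begin{equation}\label{recursion}
Z_0=\xi_*+u,\qquad Z_{t+1}=V\varphi(Z_t,\xi_t)+H\eta_t.
\end{equation}
Here $\varphi$ acts coordinatewise, and $\xi_*,\xi_t,\eta_t$, $t\ge0$, are independent with law $\gamma^{\otimes I}$.
\end{lem}
\begin{proof}
Given $Z_0,\dots,Z_t$, the $Y_t(i)$ are independent with laws $(1+bg)\gamma$, where $b=\rho g(Z_t(i))$. As functions of $(b,y)\in[-1,1]\times\R$, the Lebesgue densities of these laws solve the continuity equation with velocity $e^{-y^2/2}/(2+2bg(y))$. This velocity and its derivatives are bounded. Its flow $\psi$, with $\psi(0,\xi)=\xi$, therefore has bounded first and second derivatives, and $\psi(b,\cdot)$ maps $\gamma$ to $(1+bg)\gamma$. Take $\varphi(z,\xi):=\psi(\rho g(z),\xi)$.
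\end{proof}

We next choose $A$ and $\rho$. Put $i_0:=(e,e)$, and let $\Gamma(A)$ be the matrix with entries $\Gamma(A_{ss'})$. The symbol $o(1)$ refers to $k\to\infty$.

\begin{lem}\label{matrix}
For all large $k$ there is a matrix $A$ with $\|A\|_2\le1$ such that $U:=\widehat{\Gamma(A)}$ satisfies
$$
\limsup_{n\to\infty}\frac1n\log\sum_{j\in I}|U^n(i_0,j)|\ge\Big(\frac12-o(1)\Big)\log m.
$$
\end{lem}
\begin{proof}
Let $\Omega_{ss'}:=z_{ss'}+z_{ss'}^{-1}$, where the $z_{ss'}$ are independent and uniform on the unit circle. Then
$$
\widehat\Omega^n\big(i_0,(x,s_n)\big)=\sum_{s_1,\dots,s_{n-1}:\ s_1\cdots s_n=x}\Omega_{es_1}\Omega_{s_1s_2}\cdots\Omega_{s_{n-1}s_n}.
$$
For each index in $I_n(i_0)$ this is a non-zero Laurent polynomial with integer coefficients. Any such polynomial $Q$ has $\E\log|Q|\ge0$. This standard property of the Mahler measure follows from Jensen's formula, by passing to the leading coefficient in one variable after the other. There are at least $|S^n|=|B_{kn}|\ge e^{hkn}$ such indices. The inequality between arithmetic and geometric means thus gives
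$$
\E X_n\ge hk,\qquad\text{where }X_n:=\frac1n\log\sum_j|\widehat\Omega^n(i_0,j)|.
$$
Also $X_n\le\log2m$. By Fatou's lemma, the non-negative variable $\log2m-\limsup_nX_n$ has expectation at most $\log2m-hk=o(1)\log m$. The last equality uses $h>0$. By Markov's inequality, with probability at least $2/3$,
\begin{equation}\label{Xn}
\limsup_{n\to\infty}X_n\ge(1-o(1))\log m.
\end{equation}
The entries of $\Omega$ are independent, centered and bounded by $2$. Hence there is an absolute constant $C\ge1$ such that $\|\Omega\|_2\le C\sqrt m$ with probability at least $2/3$ \cite[Theorem 4.4.5]{Ve}. Fix a realization with both properties and define $A$ by
$$
\Gamma(A)=\frac{\Omega}{16C\sqrt m}.
$$
By \eqref{Gamma}, $\Gamma^{-1}(b)=8b+O(|b|^3)$ near zero. So $\|A\|_2\le\frac12+O(m\cdot m^{-3/2})\le1$ for large $k$, and \eqref{Xn} gives the assertion.
\end{proof}

With this $A$, consider the linear response at equilibrium,
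\begin{equation}\label{Jn}
J_n(i,j):=\frac{\partial}{\partial u(j)}\E\,g(Z_n(i))\Big|_{u=0}=\E\big[g(Z_n(i))Z_0(j)\big]\Big|_{u=0}.
\end{equation}
The second equality is Gaussian integration by parts.

\begin{prop}\label{linear}
For all large $k$ there is $\rho\in[m^{-1/3},2m^{-1/3}]$ such that $\limsup_n\|J_n\|_\infty^{1/n}>1$.
\end{prop}
\begin{proof}
We work with functions of finitely many coordinates in the complex space $L^2(\gamma^{\otimes I})$. For finite $E\subset I$ let $g_E(z):=\prod_{i\in E}g(z(i))$, and write $g_i:=g_{\{i\}}$. The $g_E$ are orthogonal and have norm at most one. The transition operator of $(Z_t)$ is $\mathcal N_\rho\mathcal W$, where
$$
\mathcal Wf(y):=\E f(Vy+H\eta),\qquad\mathcal N_\rho f:=\sum_E\rho^{|E|}\langle f,g_E\rangle g_E.
$$
We use this formula for all complex $\rho$. Both operators preserve the mean, and $\mathcal W$ is a contraction. If $|\rho|\le1$, then $\mathcal N_\rho$ has norm at most $|\rho|$ on centered functions. By \eqref{Jn},
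$$
J_n(i_0,j)=\big\langle(\mathcal N_\rho\mathcal W)^ng_{i_0},\,z(j)\big\rangle.
$$
This is a polynomial in $\rho$ which is divisible by $\rho^n$, and it vanishes for $j\notin I_n(i_0)$. Since $\langle\mathcal Wg_i,g_j\rangle=\Gamma(V(i,j))=U(i,j)$, its coefficient of $\rho^n$ is $c_*U^n(i_0,j)$.

The coordinates $z(j)$ are orthonormal. By the inequalities of Bessel and Cauchy--Schwarz, the subharmonic functions
$$
f_n(\rho):=\frac1n\log\sum_j|\rho^{-n}J_n(i_0,j)|-\frac12\log m
$$
are therefore non-positive on the unit disc. Lemma \ref{matrix} gives $\limsup_nf_n(0)\ge-o(1)\log m$.

Let $r:=m^{-1/3}<1/3$. Let $\omega$ be the harmonic measure at $0$ of the slit disc $\{|\rho|<3r\}\setminus[r,2r]$. By scaling, $\omega([r,2r])$ is a positive absolute constant. Subharmonicity and $f_n\le0$ imply
$$
f_n(0)\le\int_{[r,2r]}f_n\,d\omega.
$$
By Fatou's lemma, some $\rho\in[r,2r]$ satisfies $\limsup_nf_n(\rho)\ge-o(1)\log m$. For this $\rho$,
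$$
\limsup_{n\to\infty}\|J_n\|_\infty^{1/n}\ge\rho\,m^{1/2-o(1)}\ge m^{1/6-o(1)}.
$$
\end{proof}

We now leave equilibrium. Let $v\in\ell^\infty(I)$ and take $u=\theta v$ in \eqref{recursion}, with the same noise for all $\theta\in\R$. A superscript $\theta$ is added where needed. Put
$$
D_t:=\partial_\theta Z_t,\qquad a_t:=\E D_t,\qquad\Theta_t:=\mathrm{diag}\big(\varphi_z(Z_t(i),\xi_t(i))\big)_{i\in I}.
$$
Then $D_0=v$ and $D_{t+1}=V\Theta_tD_t$. For deterministic $w\in\ell^\infty(I)$ and $t\ge\tau$, define recursively
$$
T_{\tau,\tau}w:=w,\qquad M_{t,\tau}w:=\E[V\Theta_tT_{t,\tau}w],\qquad T_{t+1,\tau}w:=V\Theta_tT_{t,\tau}w-M_{t,\tau}w.
$$
Induction on $t$ shows that
\begin{equation}\label{volterra}
D_t=\sum_{\tau=0}^tT_{t,\tau}a_\tau,\qquad a_{t+1}=\sum_{\tau=0}^tM_{t,\tau}a_\tau.
\end{equation}
The next lemma says that once the mean is removed, nothing is amplified.

\begin{lem}\label{memory}
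There is an absolute constant $c_0>0$ with the following property. If $\rho\,m^{1/4}\le c_0$, then $C_0\rho\le1/2$, and for all $\theta$, $v$, $w$ and $t\ge\tau$,
$$
[T_{t,\tau}w]_4\le2^{-(t-\tau)}\|w\|_\infty.
$$
\end{lem}
\begin{proof}
Let $\nabla$ be the gradient with respect to all Gaussian variables in \eqref{recursion}. Each coordinate of the fields below is a smooth function of finitely many of them. For a field $X$, let $\nabla X$ be the matrix with rows $\nabla X(i)$. Assume $C_0\rho\le1/2$. By \eqref{phibounds},
$$
\|\nabla Z_0\|_2=1,\qquad\|\nabla Z_{t+1}\|_2\le\tfrac12\|\nabla Z_t\|_2+C_0+1.
$$
Hence $\|\nabla Z_t\|_2\le2C_0+2$. The diagonal $\vartheta_t$ of $\Theta_t$, regarded as a field, then satisfies $\|\nabla\vartheta_t\|_2\le C_1\rho$, where $C_1:=C_0(2C_0+3)$.

Put $X_t:=T_{t,\tau}w$. The subtracted means are deterministic, so the product rule gives
$$
\nabla X_t=\sum_{l=\tau}^{t-1}(V\Theta_{t-1})\cdots(V\Theta_{l+1})V\,\mathrm{diag}(X_l)\,\nabla\vartheta_l.
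$$
Row $i$ of $(V\Theta_{t-1})\cdots(V\Theta_{l+1})V$ is supported in $I_{t-l}(i)$ and has $\ell^2$-norm at most $(C_0\rho)^{t-l-1}$. Therefore
$$
\|\nabla X_t(i)\|_2\le\sum_{l=\tau}^{t-1}(C_1\rho)^{t-l}\max_{j\in I_{t-l}(i)}|X_l(j)|.
$$
The maximum has $L^4$-norm at most $m^{(t-l)/4}[X_l]_4$. For $t>\tau$, the variable $X_t(i)$ is centered. The Gaussian Poincar\'e inequality in $L^4$ \cite[Theorem 2.2]{Pi} states that $\E|F-\E F|^4\le C_2^4\,\E\|\nabla F\|_2^4$, with an absolute constant $C_2$. It yields
$$
[X_t]_4\le C_2\sum_{l=\tau}^{t-1}(C_1\rho\,m^{1/4})^{t-l}[X_l]_4.
$$
By induction, $[X_t]_4\le\big((1+C_2)C_1\rho\,m^{1/4}\big)^{t-\tau}\|w\|_\infty$. Take $c_0:=1/(2(1+C_2)C_1)$.
\end{proof}

For $\rho$ as in Proposition \ref{linear} we have $\rho\,m^{1/4}\le2m^{-1/12}$. We fix $k$, $A$ and $\rho$ such that both Proposition \ref{linear} and Lemma \ref{memory} apply. From here on, constants may depend on this choice, but not on $\theta$, $v$ or time.

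For $\theta=0$ the sequence $(\Theta_t)$ is stationary, so $M^0_{t,\tau}=:M_{t-\tau}$ depends only on $t-\tau$. Let
$$
\Delta_t^\theta:=\max_{l\le t}\,[Z_l^\theta-Z_l^0]_4.
$$

\begin{lem}\label{holder}
There are $\alpha\in(0,1)$ and $C$ such that $\|M^\theta_{t,\tau}-M_{t-\tau}\|_\infty\le C(\Delta^\theta_t)^\alpha$ for all $t\ge\tau$.
\end{lem}
\begin{proof}
Let $b:=C_0\rho\|V\|_\infty$, $\|w\|_\infty\le1$ and $d_t:=[T^\theta_{t,\tau}w-T^0_{t,\tau}w]_2$. Taking the mean and centering are contractions in $L^2$. Hence both $d_{t+1}$ and $\|(M^\theta_{t,\tau}-M_{t-\tau})w\|_\infty$ are at most
$$
[V\Theta^\theta_tT^\theta_{t,\tau}w-V\Theta^0_tT^0_{t,\tau}w]_2\le b\,d_t+b\,\Delta^\theta_t\,[T^0_{t,\tau}w]_4\le b\,(d_t+\Delta_t^\theta),
$$
by \eqref{phibounds}, H\"older's inequality and Lemma \ref{memory}. Since $d_\tau=0$, the norm in the statement is at most $(1+b)^{t-\tau+1}\Delta_t^\theta$. By Lemma \ref{memory} it is also at most $2b\,2^{-(t-\tau)}$. Take the geometric mean of the two bounds with weights $\alpha$ and $1-\alpha$, where $(1+b)^\alpha\le2^{1-\alpha}$.
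\end{proof}

\begin{theo}\label{pcatheo}
On every finitely generated group of exponential growth there is a positive PCA which preserves the uniform Bernoulli measure and is not ergodic.
\end{theo}
\begin{proof}
{\it Step 1: the linear equation.} Define $K_0:=1$ and $K_{t+1}:=\sum_{\tau\le t}M_{t-\tau}K_\tau$. By \eqref{volterra}, $a_t^0=K_tv$. In particular $K_t$ commutes with translations, its row $i$ is supported in $I_t(i)$ for $t\ge1$, and
$$
\mu:=\limsup_{t\to\infty}\|K_t\|_\infty^{1/t}\le C_0\rho\|V\|_\infty<\infty.
$$
By \eqref{volterra} and Lemma \ref{memory},
\begin{equation}\label{Dbound}
[D^\theta_t]_4\le\sum_{\tau\le t}2^{-(t-\tau)}\|a^\theta_\tau\|_\infty.
\end{equation}
Since $(J_tv)(i)=\E[g'(Z^0_t(i))D^0_t(i)]$, Proposition \ref{linear} and \eqref{Dbound} imply $\mu>1$. Choose
$$
1<\mu_-<\mu<\mu_+<\mu_-^{1+\alpha}.
$$
Then $\|K_t\|_\infty\le C\mu_+^t$, while $\mu_-^{-t}\|K_t\|_\infty$ is unbounded. So there are infinitely many $n$ with
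$$
\|K_t\|_\infty\le R_t:=\mu_-^{t-n}\|K_n\|_\infty\quad\text{for all }t\le n.
$$
For such $n$ we have $\|K_n\|_\infty\ge1$. Choose $i\in\{e\}\times S$ and $v$ with $\|v\|_\infty=1$ and $(K_nv)(i)=\|K_n\|_\infty$. Passing to an infinite set $\mathcal T$ of such $n$, we may take the same $i$ for all of them.

{\it Step 2: a signal of fixed size at time $n$.} Let $n\in\mathcal T$ and $\theta_n:=\varepsilon/\|K_n\|_\infty$. We claim that if $\varepsilon\in(0,1)$ is small, independently of $n$, then
\begin{equation}\label{claim}
\|a_t^\theta-K_tv\|_\infty\le\tfrac12R_t\qquad\text{for all }t\le n,\ \theta\in[0,\theta_n].
\end{equation}
This holds for $t=0$. Assume it at all times before $t$, and let $l<t$. Then $\|a_l^\theta\|_\infty\le2R_l$, and \eqref{Dbound} gives $[D^\theta_l]_4\le4R_l$. Integrating in $\theta$, we get $\Delta_l^\theta\le4\varepsilon\mu_-^{l-n}$. By Lemma \ref{holder}, the error term
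$$
r_{l+1}:=\sum_{\tau\le l}(M^\theta_{l,\tau}-M_{l-\tau})a^\theta_\tau
$$
satisfies
$$
\|r_{l+1}\|_\infty\le C\varepsilon^\alpha\mu_-^{(1+\alpha)(l+1-n)}\|K_n\|_\infty.
$$
Variation of constants in \eqref{volterra} gives $a_t^\theta=K_tv+\sum_{l=1}^tK_{t-l}r_l$. As $\mu_+<\mu_-^{1+\alpha}$ and $t\le n$, we obtain
$$
\|a_t^\theta-K_tv\|_\infty\le C'\varepsilon^\alpha\mu_-^{(1+\alpha)(t-n)}\|K_n\|_\infty\le C'\varepsilon^\alpha R_t.
$$
This proves \eqref{claim} once $C'\varepsilon^\alpha\le1/2$. In particular
$$
\partial_\theta\E Z_n^\theta(i)=a_n^\theta(i)\ge\tfrac12\|K_n\|_\infty\quad\text{on }[0,\theta_n].
$$
Since $\E Z^0_n(i)=0$, the shift $u_n:=\theta_nv$ has $\|u_n\|_\infty\le1$ and produces $\E Z_n(i)\ge\varepsilon/2$.

{\it Step 3: one initial law.} By \eqref{recursion} and $C_0\rho\le1/2$, replacing a shift $u$ by $u'$ changes $Z_n(i)$ by at most $2^{-n}\|(u-u')1_{I_n(i)}\|_2$. Choose $n_1<n_2<\cdots$ in $\mathcal T$ such that the finite sets $E_q:=\bigcup_{l<q}I_{n_l}(i)$ satisfy $2^{1-n_q}|E_q|^{1/2}\le\varepsilon/4$. Let $u:=u_{n_q}$ on $I_{n_q}(i)\setminus E_q$ for each $q$, and $u:=0$ elsewhere. With this shift, $\E Z_{n_q}(i)\ge\varepsilon/4$ for all $q$. By \eqref{meanZ}, the law of $\sigma_t$ does not converge to $\lambda$. Together with Lemma \ref{ispca} this proves the theorem.
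\end{proof}

\section{Moment inequalities, non-Gibbs stationary measures and an ergodicity criterion}\label{s4}
\subsection{A reversible dynamics on non-supramenable groups}\label{s41}
In this subsection $G$ is not supramenable. We first describe a system of labelled particles, in which three particles can fuse into one. Particles are rare in equilibrium, so fusion can be much faster than its reverse. This allows a steady flow of particles from infinity along a tree. Since the rates must not single out the tree, its position is stored in the labels. Each label is encoded redundantly in those of the next generation, an idea familiar from the self-correcting automata of G\'acs \cite{Ga}.

Fix
$$
p:=10^{-2},\qquad\kappa:=10^{-3},\qquad M:=10^7.
$$
By \cite[Theorem 1.1]{KMR} there is an injective map $\iota$ from finite binary words to $G$ such that $\iota(w)^{-1}\iota(wb)$ ranges over a finite set as $w$ runs over all words and $b\in\{0,1\}$. (The right invariant convention of \cite{KMR} is converted by taking inverses.) We translate the empty word to $e$ and restrict $\iota$ to concatenations of $3M$ distinct words of equal length. This gives a tree $\T\subset G$ with root $e$, in which each $x$ has children $x(i,j)$, $1\le i\le M$, $1\le j\le3$. There is a finite set $N\ni e$ with $x^{-1}x(i,j)\in N\setminus\{e\}$ for all $x,i,j$. For fixed $x$ and $i$, we call the three sites $x(i,j)$ a {\it triple}.

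Choose a finite $\mathbb F_2$-vector space $\mathbb A$ and a map
$$
\mathrm{ad}:\mathbb A\to\big((N\setminus\{e\})\times\{1,\dots,M\}\times\{1,2,3\}\big)\cup\{*\}
$$
that takes every value at least twice. A {\it label} is an element $a=(u,v)$ of $\mathbb A^2$. Put $h_1(a):=u$, $h_2(a):=v$ and $h_3(a):=u+v$. Any two of these determine $a$. A map $\ell:G\to\mathbb A^2\cup\{\emptyset\}$ is a {\it labelling} if
\begin{itemize}
\item $\ell_x=\emptyset$ for $x\notin\T$, and $\ell_e=(u,v)$ with $\mathrm{ad}(v)=*$;
\item for $y=x(i,j)$, we have $\ell_y=(h_j(\ell_x),v)$ with $\mathrm{ad}(v)=(x^{-1}y,i,j)$.
\end{itemize}
There are at least two choices of $v$ at every vertex. So there is a continuum of labellings, any two of which differ at infinitely many sites.

A {\it fusion type} consists of a label $a$, distinct elements $k_1,k_2,k_3$ of $N\setminus\{e\}$, and labels $a_j=(h_j(a),v_j)$ with $\mathrm{ad}(v_j)=(k_j,i,j)$, where $i$ is the same for $j=1,2,3$. Let $n_1$ be the number of types. A fusion of this type at $x$ is possible if $x$ is empty and each {\it input} site $xk_j$ carries $a_j$. It empties the inputs and puts $a$ at $x$. A {\it decay} at $x$ removes the label at $x$.

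\begin{lem}\label{decode}
Let $\ell$ be a labelling. If a fusion at $x$ has $a_j=\ell_{xk_j}$ for at least two indices $j$, then $x\in\T$ and $a=\ell_x$. If this holds for all three, the inputs form a triple of children of $x$.
\end{lem}
\begin{proof}
Suppose $a_j=\ell_{xk_j}$. Then $xk_j\in\T\setminus\{e\}$, and $\mathrm{ad}(v_j)$ shows that $xk_j=x(i,j)$ with $x\in\T$. Hence $h_j(a)=h_j(\ell_x)$. Two such equalities give $a=\ell_x$.
\end{proof}

Choose $w\in(0,p]$ and then $\varepsilon>0$ such that
\begin{equation}\label{constants}
4n_1wp^{-3}\le\kappa/4,\qquad|N|\,\varepsilon\,w^{-|N|}\le\kappa/4.
\end{equation}
We now realize fusions and decays by symmetric single-site rates. Regard $\mathbb A^2$ as a subset of a finite $\mathbb F_2$-vector space $\mathbb B$, and call the other $n_0$ elements of $\mathbb B$ {\it blank}. We take $\mathbb B$ so large that $(n_1+|\mathbb A|^2)/n_0\le\varepsilon/2$. Let
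$$
\Sigma:=\mathbb B^N,\qquad z_y(\sigma):=\sum_{k\in N}\sigma_{yk^{-1}}(k)\in\mathbb B.
$$
Put $\zeta_y:=z_y$ if $z_y$ is a label, and $\zeta_y:=\emptyset$ otherwise. Adding $d\in\Sigma$ to the spin $\sigma_x$ adds $d(k)$ to $z_{xk}$ for each $k\in N$ and changes nothing else in $z$. The map $\sigma\mapsto\zeta$ is onto, as one sees by taking $\sigma_x(k)=0$ for $k\ne e$.

Define a symmetric function $W$ on $\mathbb B^N\times\mathbb B^N$ as follows.
\begin{itemize}
\item $W(b,b')=W(b',b):=1/(Mn_0^3)$ if, for some fusion type, $b(e)$ is blank, $b(k_j)=a_j$, $b'(e)=a$, the $b'(k_j)$ are blank, and $b=b'$ elsewhere. The pair $(b,b')$ determines the type.
\item $W(b,b')=W(b',b):=\kappa/n_0$ if $b(e)$ is a label, $b'(e)$ is blank, and $b=b'$ elsewhere.
\item $W:=0$ on all other pairs.
\end{itemize}
With $\delta:=\varepsilon/(4|\Sigma|)$ and $z^x:=(z_{xk})_{k\in N}$, our rates are
\begin{equation}\label{rates}
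c_x(\sigma,\sigma_x+d):=\delta+W(z^x,z^x+d),\qquad d\in\Sigma.
\end{equation}
They are positive, symmetric and translation invariant, and they depend only on the spins in $xNN^{-1}$. So they define a Glauber dynamics at infinite temperature.

\subsection{Moment inequalities and stationary measures}
We keep the setting of Section \ref{s41}. Let $c'$ be any rates of bounded range with $|c'_x-c_x|\le\delta$ for all $x$. They need be neither symmetric nor translation invariant. Let $L'$ be their generator. Since $W\le c'\le W+2\delta$, the transitions at $x$ can be split, according to their effect on $\zeta$, into three classes:
\begin{itemize}
\item each possible fusion at $x$, with rate $1/M$;
\item the decay at $x$, if possible, with rate $\kappa$;
\item {\it faults}, which change $\zeta$ only in $xN$ and have total rate at most $\varepsilon$.
\end{itemize}
Indeed, the reversed fusions and decays have total rate at most $n_1/(Mn_0^2)+\kappa|\mathbb A|^2/n_0\le\varepsilon/2$, and the remainder is at most $2\delta|\Sigma|=\varepsilon/2$.

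Fix a labelling $\ell$. We call $x$ {\it correct} if $\zeta_x=\ell_x$, a {\it stray} if $\zeta_x\notin\{\emptyset,\ell_x\}$, and a {\it hole} if $x\in\T$ and $\zeta_x=\emptyset$. Every site is of exactly one kind. For disjoint finite sets $S\subset G$ and $U\subset\T$, let $F_{S,U}$ be the indicator that all sites of $S$ are strays and all sites of $U$ are holes. Its {\it size} is $|S|+|U|$, and its {\it weight} is $\phi_{S,U}:=w^{|S|}p^{|U|}$.

\begin{lem}\label{generator}
There is a constant $C$ with the following property. For $(S,U)$ of size $n$ there are finitely many pairs $(S_l,U_l)$ of size at most $n+2$ and numbers $b_l\ge0$ such that, with $b:=\kappa|S|+|U|$,
$$
L'F_{S,U}\le-bF_{S,U}+\sum_lb_lF_{S_l,U_l},\qquad\sum_lb_l\phi_{S_l,U_l}\le b\,\phi_{S,U},\qquad\sum_lb_l\le Cn.
$$
\end{lem}
\begin{proof}
Write $F:=F_{S,U}$. By the {\it cost} of a term $b_lF_{S_l,U_l}$ we mean $b_l\phi_{S_l,U_l}/\phi_{S,U}$.

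Among the transitions that lower $F$, we keep only the decays in $S$ and the fusions of a correct triple into a hole of $U$. Their contribution to $L'F$ is at most
$$
-bF+\frac1M\sum_{x\in U}\ \sum_{y\text{ child of }x}F\,1_{\{y\text{ is not correct}\}}.
$$
A child $y\in S\cup U$ gives the term $F/M$. There are at most $n$ of these, since no site has two parents. Any other child gives $(F_{S\cup\{y\},U}+F_{S,U\cup\{y\}})/M$. The total cost is at most $n/M+6p|U|$.

It remains to bound the transitions that raise $F$ from $0$ to $1$. If a fusion at $x$ with input set $J$ does so, then $J\cap S=\emptyset$ and $x\notin U$.
\begin{itemize}
\item[(a)] A decay must take place at some $x\in U$. It gives at most $\kappa F_{S,U\setminus\{x\}}$. The total cost is $\kappa p^{-1}|U|=|U|/10$.
\item[(b)] For a fusion with three correct inputs, Lemma \ref{decode} shows that $J$ is a triple and that $x$ becomes correct. So $J$ must meet $U$. There are at most $|U|$ such fusions, and each gives at most $F_{S,U\setminus J}/M$. The total cost is at most $p^{-3}|U|/M=|U|/10$.
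\item[(c)] If exactly one input $y$ is a stray, then $x$ becomes correct by Lemma \ref{decode}, so $x\notin S$. Such a fusion gives at most $F_{S\cup\{y\},U\setminus J}$. If two inputs $y,y'$ are strays, it gives at most $F_{(S\setminus\{x\})\cup\{y,y'\},U\setminus J}$. In both cases the cost is at most $wp^{-3}$. Which inputs are strays is determined by $x$, the type and $\ell$. At most $4n_1n$ fusions involve a site of $S\cup U$, so the total cost is at most $\kappa n/4$ by \eqref{constants}.
\item[(d)] The faults at $x$ give at most $\varepsilon F_{S\setminus xN,U\setminus xN}$, and they matter only if $xN$ meets $S\cup U$. There are at most $|N|n$ such $x$. The total cost is at most $\kappa n/4$ by \eqref{constants}.
\end{itemize}
All costs together are at most $(1/M+\kappa/2)n+(6p+1/5)|U|\le b$. The bounds on the sizes and on $\sum_lb_l$ can be read off from the same list.
\end{proof}

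\begin{prop}\label{moments}
Start the process with rates $c'$ from a configuration with $\zeta=\ell$. Then $\nu_t(F_{S,U})\le w^{|S|}p^{|U|}$ for all $S$, $U$ and $t\ge0$.
\end{prop}
\begin{proof}
Let $E_n(t)\le1$ be the supremum of $(\nu_t(F_{S,U})-\phi_{S,U})^+$ over all pairs of size at most $n$. Suppose that all $E_n$ vanish at time $t_0$, as they do at time $0$. By Lemma \ref{generator},
$$
\frac d{dt}\big(\nu_t(F_{S,U})-\phi_{S,U}\big)\le-b\big(\nu_t(F_{S,U})-\phi_{S,U}\big)+CnE_{n+2}(t).
$$
Hence $E_n(t)\le Cn\int_{t_0}^tE_{n+2}(s)\,ds$. Iterating $l$ times,
$$
E_n(t)\le\frac{n(n+2)\cdots(n+2l-2)}{l!}\big(C(t-t_0)\big)^l.
$$
For $t-t_0\le1/(4C)$ this tends to zero as $l\to\infty$. Repeating the argument on consecutive intervals of this length proves the claim.
\end{proof}

\begin{theo}\label{ipstheo}
Let $G$ be non-supramenable. The Glauber dynamics \eqref{rates} has a continuum of mutually singular stationary measures. The same holds for all rates $c'$ of bounded range with $|c'_x-c_x|\le\delta$ for all $x$.
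\end{theo}
\begin{proof}
Given a labelling $\ell$, let $\nu^\ell$ be a weak limit point of the time averages of the laws in Proposition \ref{moments}. It is stationary \cite[Proposition I.1.8]{Li} and satisfies the same moment bounds. Hence, for finite $\Lambda\subset G$,
\begin{equation}\label{peierls}
\nu^\ell(\zeta_x\ne\ell_x\text{ for all }x\in\Lambda)\le(p+w)^{|\Lambda|}\le(2p)^{|\Lambda|}.
\end{equation}
Suppose that $\ell$ and $\ell'$ differ at distinct sites $x_1,x_2,\dots$. By \eqref{peierls}, the $\nu^\ell$-probability that $\zeta$ differs from $\ell$ on at least half of $x_1,\dots,x_n$ is at most $2^n(2p)^{n/2}$. This is summable. So $\nu^\ell$-almost surely, for all large $n$, $\zeta$ agrees with $\ell$ on more than half of these sites. The corresponding event for $\ell'$ is disjoint from this one and has full $\nu^{\ell'}$-measure.
\end{proof}

\begin{cor}\label{gibbs}
Consider any translation invariant finite range potential on $\Sigma^G$, with $G$ and $\Sigma$ as above. At all sufficiently high temperatures it has a unique Gibbs measure, and there is a positive IPS that is reversible for this measure and has a continuum of non-Gibbs stationary measures.
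\end{cor}
\begin{proof}
Multiply $c_x(\sigma,s)$ by $\exp(-\beta\Delta/2)$, where $\Delta$ is the change of energy from $\sigma$ to $\sigma^{x,s}$. The new rates satisfy detailed balance at inverse temperature $\beta$. For small $\beta$ they are within $\delta$ of $c$, and Dobrushin's uniqueness condition holds. Apply Theorem \ref{ipstheo}.
\end{proof}

\begin{rem}\label{ising}
(i) Two spin values suffice if finitely many sites are placed at each group element. For $\eta\in\{0,1\}^{G\times(\Sigma\setminus\{0\})}$ put $\sigma_x:=\sum_d\eta(x,d)\,d$, and flip $\eta(x,d)$ at rate $c_x(\sigma,\sigma_x+d)$. Since $d+d=0$, this rate does not depend on $\eta(x,d)$. We obtain a $G$-invariant stochastic Ising model at infinite temperature. Its image $\sigma$ is the process \eqref{rates}, so it also has a continuum of mutually singular stationary measures.\\
(ii) The rates \eqref{rates} are bounded above and below by multiples of those of independent resampling. So the spectral gap and the logarithmic Sobolev inequality hold uniformly in the volume and the boundary condition. In contrast to the case of $\Z^d$ \cite{SZ}, they do not imply ergodicity, and ergodicity depends on the choice of the rates.
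\end{rem}

\subsection{Ergodicity under subexponential growth}
On $\Z^d$ the next statement is \cite[Theorems 1 and 2]{MT}, and the extension for PCA is noted there. We include a proof to cover continuous time on groups as well. Splitting off the noise and packing many copies of one region are ideas of \cite{Ta} and \cite{MT}.

\begin{prop}\label{subexp}
If $G$ has subexponential growth, every positive PCA or IPS with a stationary Bernoulli measure $\lambda=\pi^{\otimes G}$ is exponentially ergodic.
\end{prop}
\begin{proof}
Note that $H_\Lambda(\nu)\le C|\Lambda|$ for all $\nu$.

{\it Discrete time.} For small $a>0$, write $P_0=(1-a)P_0'+a\pi$ with a stochastic matrix $P_0'$. Then $P=P'Q$, where $P'$ is a PCA and $Q$ resamples each spin from $\pi$ with probability $a$. The kernel $Q$ is injective on measures and fixes $\lambda$, so $\lambda P'=\lambda$. By convexity and Shearer's inequality, $H_\Lambda(\nu Q)\le(1-a)H_\Lambda(\nu)$. By the data processing inequality, $H_\Lambda(\nu P')\le H_{\Lambda N}(\nu)$. Thus $H_\Lambda(\nu_t)\le C(1-a)^t|\Lambda N^t|$, and Pinsker's inequality gives the claim.

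{\it Continuous time.} Let $a:=\min c$. Write $L=L^0+L^1$ with $L^0:=a\sum_x(\pi_x-1)$, where $\pi_x$ averages the spin at $x$ over $\pi$. Then $L^1=\sum_xL^1_x$ has non-negative rates, and $\lambda(L^1f)=0$ for local $f$. Let $f$ be the density of $(\nu_t)_\Lambda$ with respect to $\lambda_\Lambda$. We may assume $f>0$, by mixing $\nu_0$ with $\lambda$ and passing to the limit afterwards. Then
$$
\frac d{dt}H_\Lambda(\nu_t)=\nu_t(L\log f)\le-aH_\Lambda(\nu_t)+\sum_{x\in\Lambda}\big(\nu_t(L_x^1f/f)-\lambda(L^1_xf)\big).
$$
For $L^0$ we used Jensen's inequality and the tensorization of entropy. For $L^1$ we used $\log y\le y-1$ and $\lambda(L^1f)=0$. The summand vanishes if $xN\subset\Lambda$. Otherwise it is bounded above by a constant, since $\nu_t(f(\sigma^{x,s})/f(\sigma))=\lambda(f(\sigma^{x,s}))\le1/\pi(s)$. Hence
\begin{equation}\label{entropy}
H_\Lambda(\nu_t)\le Ce^{-at}|\Lambda|+C\,|\{x\in\Lambda:xN\not\subset\Lambda\}|.
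\end{equation}

Fix a configuration $\sigma$, a radius $m$ and a time $t>0$. Let $D$ be the total variation distance on $B_m$ between $\lambda$ and the law at time $t$ started from $\sigma$. Let $N\subset B_R$. In the graphical construction, the spins in $B_m$ at time $t$ can depend on initial spins outside $B_{m+Rl}$ only through a chain of $l$ successive clock rings. This has probability at most $|B_m|(Ct)^l/l!$. For $l=\lceil vt\rceil$ and a large constant $v$, the bound is at most $|B_m|e^{-t}$. Put $r:=m+Rl$.

As $G$ is amenable, we can let $\Lambda$ run through a F\o lner sequence. Then $\Lambda$ contains at least $(1-o(1))|\Lambda|/|B_{2r}|$ disjoint balls $x_jB_r$. Start the process from a configuration that agrees on each of them with the translate of $\sigma$ by $x_j$. Relative entropy with respect to a product measure is superadditive over the sets $x_jB_m$. So \eqref{entropy} and Pinsker's inequality give, in the limit,
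$$
2\big((D-|B_m|e^{-t})^+\big)^2\le C|B_{2r}|e^{-at}.
$$
Since $|B_{2r}|$ is subexponential in $t$, the claim follows.
\end{proof}

\section{A characterization of subexponential growth: the main theorem}\label{s5}
\begin{theo}\label{main}
Let $G$ be a finitely generated group.
\begin{itemize}
\item[(i)] $G$ has subexponential growth if and only if every positive PCA on $G$ with a stationary Bernoulli measure is ergodic. In that case all positive PCA and IPS on $G$ with a stationary Bernoulli measure are exponentially ergodic.
\item[(ii)] If $G$ is not supramenable, it carries a Glauber dynamics at infinite temperature with a continuum of mutually singular stationary measures that are neither Gibbs nor reversible. Every sufficiently small perturbation of its rates, of bounded range, also has a continuum of stationary measures.
\item[(iii)] If $G$ is elementary amenable or linear, the following are equivalent:
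\begin{itemize}
\item[(a)] $G$ is virtually nilpotent;
\item[(b)] every positive IPS on $G$ with a stationary Bernoulli measure is ergodic;
\item[(c)] every stationary measure of every Glauber dynamics at infinite temperature on $G$ is Gibbs.
\end{itemize}
\end{itemize}
\end{theo}
\begin{proof}
Part (i) combines Theorem \ref{pcatheo} and Proposition \ref{subexp}. Part (ii) follows from Theorem \ref{ipstheo}, since the uniform measure is the only Gibbs measure and the only reversible measure.

In (iii), virtually nilpotent groups have polynomial growth, so (a) implies (b) by Proposition \ref{subexp}. Clearly (b) implies (c). A finitely generated group that is not virtually nilpotent contains a free subsemigroup of rank two if it is elementary amenable \cite{Ch}, and also if it is linear, by \cite{Ti} and \cite{Ro}. Such a group is not supramenable, so (c) implies (a) by (ii).
\end{proof}

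\begin{rem}\label{limits}
In discrete time the characterization is complete, but we do not know whether the automaton of Section \ref{s3} has a second stationary measure. In continuous time our results leave out supramenable groups of exponential growth, whose existence was asked about by Rosenblatt (see \cite{Ro}). Finally, by Proposition \ref{subexp}, no example with a stationary Bernoulli measure exists on $\Z^d$. Thus \cite[Question 1]{MT} is not decided here on $\Z^d$, whereas its analogue has a negative answer on every group of exponential growth.
\end{rem}

\end{document}
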